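\documentclass{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=false]{hyperref}
\usepackage{enumitem}
\usepackage{parskip}

\title{Cobham's Theorem for Automatic Presentations of the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\BN}{\mathbb N}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\CP}{\mathcal P}
\newcommand{\CT}{\mathcal T}

\begin{document}

\begin{abstract}
We prove that the order on $\BZ$ is regular in every automatic presentation of the group $(\BZ,+)$, which answers a question of Khoussainov. We then classify these presentations: each has a growth rate, some power of which is a Pisot number, and two presentations with multiplicatively dependent growth rates have the same regular relations. When the growth rates are multiplicatively independent, we adapt an argument of Krebs and Burnett to show that the relations regular in both presentations are exactly the Presburger definable ones.
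\end{abstract}

\maketitle

\section{Introduction}
The terminology used below is explained in Section 2.

Whether a finite automaton can recognize a set of integers depends on how the integers are written. For the usual bases, this dependence is described by a theorem of Cobham \cite{cobham}, which Semenov \cite{semenov} extended from sets to relations:

\begin{thm}\label{cobhamsemenov}
A relation $X \subseteq \BN^k$ is recognizable in two multiplicatively independent integer bases if and only if it is Presburger definable.
\end{thm}

There are now versions of this theorem for Pisot numeration systems \cite{bes}, for substitutions \cite{durand}, for the Gaussian integers \cite{bfy}, and for orders in number fields \cite{chierasafer}. Krebs \cite{krebs} gave a short proof of Cobham's Theorem, and Burnett \cite{burnett} recently extended it to a class of bases given by integer matrices. The idea is to choose nearly equal powers $F^m$ and $G^n$ of the two bases and two points $x, y$ which neither automaton can tell apart. Exchanging $x$ for $y$ in one base, and back again in the other, shows that $(F^m - G^n)(x-y)$ is a local period.

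Each of these results begins with an explicit numeration system or substitution. The theory of automatic structures \cite{kn} assumes much less. An \textit{automatic presentation} of $(\BZ,+)$ is any bijection between a regular language and $\BZ$ under which a finite automaton can check additions. The letters need not be digits, and the length of a word is not assumed to have any connection with the size of the integer it names.

In this generality, even the easy direction of Cobham's Theorem becomes a problem, because the order is not definable in the group $(\BZ,+)$. Khoussainov asked the following question (see \cite{stephan, jkstz}), which to our knowledge has remained open:

\begin{quote}
Is there an automatic presentation of $(\BZ,+)$ in which the positive integers do not form a regular set?
\end{quote}

Closely related structures do have such presentations. Khoussainov, Rubin, and Stephan \cite{krs} found a presentation of $\BN$ with the successor function in which the order is not regular, and Nies and Semukhin \cite{niessemukhin} found one of $(\BZ^2,+)$ in which no non-trivial cyclic subgroup is regular. Our first result is that the answer for $(\BZ,+)$ is nevertheless negative.

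\begin{thm}
In every automatic presentation of $(\BZ,+)$, the set of positive integers is regular, and hence so is the order.
\end{thm}

With the order available, we can determine all the presentations.

\begin{thm}
Every automatic presentation of $(\BZ,+)$ has a growth rate $\lambda > 1$, and some power of $\lambda$ is a Pisot number. Every Pisot number is the growth rate of some presentation. Two presentations whose growth rates are multiplicatively dependent have the same regular relations.
\end{thm}

For the remaining pairs of presentations, we obtain the conclusion of Cobham and Semenov.

\begin{thm}
Suppose that two automatic presentations of $(\BZ,+)$ have multiplicatively independent growth rates. Then a relation $X \subseteq \BZ^k$ is regular in both if and only if it is Presburger definable.
\end{thm}

Our plan is to recover, inside an arbitrary presentation, the objects on which the argument of \cite{burnett} runs. The integers named by pumped words $ab^nc$ take the place of the points $F^nx$. As in \cite{burnett}, these span an invariant subspace, although here the linear map must be found rather than given. The exchange argument of Krebs and Burnett then applies. Two other debts should be noted. The counting in Section 3 is modelled on Tsankov's proof that $(\BQ,+)$ has no automatic presentation \cite{tsankov}, which was extended by Braun and Str\"ungmann \cite{braun}; where they use Freiman's Theorem, we use an elementary inequality. The way a Pisot number appears in Section 4 is familiar from Meyer's work on approximate lattices \cite{meyer}.

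Section 2 fixes notation and recalls the basic facts about automatic presentations. The three theorems are proved in Sections 3, 4, and 5 respectively. In Section 6 we determine the relations which are regular in every presentation, describe all automatic expansions of $(\BZ,+)$, and give some examples.

\section{Preliminaries and Notation}
A \textit{padding} of a word is that word followed by any number of copies of a blank symbol $\#$. A relation on words is \textit{regular} if some deterministic finite automaton, reading one letter of each word at a time from left to right, accepts exactly the tuples of the relation padded to any common length. When $n \in \BN$ is used as a length or a position, we code it by the word $1^n$. Relations such as ``$w$ has length at most $n$'', ``the $n$th letter of $w$ is $a$'', and ``$w$ and $w'$ agree after their first $n$ letters'' are then regular.

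We use three standard facts without further comment (see \cite{kn, knrs}).
\begin{itemize}
\item A relation which is first-order definable from regular relations is regular.
\item A set of lengths $n$ is regular if and only if it is ultimately periodic.
\item If a function has a regular graph, then the length of its value exceeds the greatest length of its arguments by at most a constant.
\end{itemize}

\begin{defn}
An \textit{automatic presentation} of an infinite abelian group $\Gamma$ is a bijection from a regular language $L \subseteq \Sigma^*$ to $\Gamma$ under which the relation $x+y=z$ is regular. The word corresponding to $x$ is its \textit{name}, and a relation on $\Gamma$ is called regular if the corresponding relation on names is. We write $\ell(x)$ for the length of the name of $x$, and set
\begin{align*}
A_n = \{x \in \Gamma: \ell(x) \leq n\}, \qquad B_n = A_n \cap (-A_n).
\end{align*}
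The presentation has \textit{growth rate} $\lambda$ if $|A_n| \asymp \lambda^n$, meaning that for large $n$ the ratio of the two sides lies between two positive constants.
\end{defn}

The \textit{$n$-head} of $x$ consists of the first $n$ letters of its padded name, and the \textit{$n$-tail} of $x$ is the rest of its name, which may be empty. The next lemma is essentially from \cite{knrs}.

\begin{lemma}\label{growthlemma}
There are constants $q$ and $C_0$ such that at most $|A_{n+q}|$ elements share any given $n$-tail, and $|A_{n+1}| \leq C_0|A_n|$ for $n \geq q$.
\end{lemma}

\begin{proof}
Let $q$ be the number of states of an automaton for $L$. Any word of length $n$ which is a prefix of a name is a prefix of a name of length at most $n+q$, so there are at most $|A_{n+q}|$ such words. This proves the first claim for non-empty tails, and the elements with empty $n$-tail are those of $A_n$. A name of length $n+1$ consists of a prefix of length $n-q$ and $q+1$ further letters, so we may take $C_0 = 1 + |\Sigma|^{q+1}$.
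\end{proof}

To \textit{block} a presentation by $p$ is to pad each name to the next multiple of $p$ and regard each group of $p$ letters as a single letter, with $\#^p$ as the new blank. This leaves the regular relations on $\Gamma$ unchanged and replaces $A_n$ by $A_{pn}$. In particular, a presentation has growth rate $\lambda$ if and only if the blocked one has growth rate $\lambda^p$.

Addition and negation increase lengths by at most a constant. After blocking, we may therefore assume throughout that for some constant $C$ and all $n \geq 1$,
\begin{align}
B_n + B_n \subseteq B_{n+1}, \qquad B_n \subseteq A_n \subseteq B_{n+1}, \qquad |B_{n+1}| \leq C|B_n|. \label{normalization}
\end{align}
We also assume that $0 \in B_1$, and that $1 \in B_1$ when $\Gamma = \BZ$. These properties survive further blocking, with a new value of $C$.

For a set $B$, the notation $NB$ always means the sumset $B + \cdots + B$ with $N$ terms. A relation on $\BZ$ is \textit{Presburger definable} if it is first-order definable in $(\BZ,+,<)$. Real numbers $\lambda, \mu > 1$ are \textit{multiplicatively independent} if $\log\lambda/\log\mu$ is irrational. A \textit{Pisot number} is a real algebraic integer greater than $1$ whose other conjugates have modulus less than $1$; this includes the integers $2, 3, \ldots$.

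\section{Recovering the Order}
\begin{thm}\label{mainresult1}
In every automatic presentation of $(\BZ,+)$, the set of positive integers is regular, and hence so is the order.
\end{thm}

The main task is to show that $B_{n+1}$ cannot contain an integer vastly larger than all those in $B_n$. Such an integer would act as a new dimension, raising by one the exponent with which the sumsets $NB_n$ grow. By regularity, this would have to happen at bounded intervals, and we show that the exponent has no time to fall in between.

Until the end of Proposition \ref{nojumps}, $\Gamma$ may be any infinite abelian group with an automatic presentation. For $n \geq 2$ and $N \geq 1$, write
\begin{align*}
f_n(N) = \frac{|NB_n|}{|B_n|}.
\end{align*}

\begin{lemma}\label{sumsetlemma}
There is an integer $t \geq 1$ such that $f_n(KM) \leq f_n(3K)f_n(tM)$ for all $n \geq 2$ and $K, M \geq 1$.
\end{lemma}

\begin{proof}
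We use Ruzsa's covering argument. Let $S$ and $B$ be finite non-empty sets with $B = -B$, and let $Z \subseteq S$ be maximal such that the sets $z+B$ for $z \in Z$ are disjoint. Then
\begin{align}
S \subseteq Z + 2B \quad \text{and} \quad |Z| \leq |S+B|/|B|. \label{ruzsa}
\end{align}
Apply this to $2B_n$ and $B_{n-1}$, and add $0$ to the resulting set. By \eqref{normalization}, we obtain $X \subseteq 2B_n$ with $0 \in X$, $2B_n \subseteq B_n + X$, and $|X| \leq r := \lceil C^3 \rceil + 1$. By induction, $NB_n \subseteq B_n + NX$ for all $N$.

An element of $(KM)B_n$ thus has the form $b + \sum_{x \in X} m_x x$, where $b \in B_n$ and the $m_x \geq 0$ sum to $KM$. Dividing each $m_x$ by $M$ with remainder, we may rewrite it as
\begin{align*}
b + My + e, \qquad y \in (2K)B_n, \quad e \in (2rM)B_n.
\end{align*}
By \eqref{ruzsa} again, $(2K)B_n \subseteq Z + 2B_n$ for a set $Z$ with $|Z| \leq f_n(3K)$. Then $My \in Mz + (2M)B_n$ for some $z \in Z$. Hence $(KM)B_n$ is covered by $|Z|$ translates of $(tM)B_n$, where $t = 2r+3$.
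\end{proof}

\begin{prop}\label{nojumps}
There is an integer $K$ such that for all sufficiently large $n$, every $x \in B_{n+1}$ satisfies $mx \in (2K)B_n$ for some $1 \leq m \leq K$.
\end{prop}

\begin{proof}
Let $J_K$ be the set of $n \geq 2$ for which the stated property fails, and suppose that every $J_K$ is infinite. For fixed $K$, the set $J_K$ is first-order definable from regular relations, and so is ultimately periodic. There is then a $p_K$ such that $J_K$ meets $[n, n+p_K]$ for every $n \geq 2$.

Let $F(N) = \sup_{n \geq 2} f_n(N)$, which is non-decreasing in $N$. Since $2^jB_n \subseteq B_{n+j}$, we have $1 \leq F(2^j) \leq C^j$, and so
\begin{align*}
\gamma = \limsup_{N \to \infty} \frac{\log F(N)}{\log N}
\end{align*}
is finite. Fix an integer $H \geq 2$, and put $K = 3tH$ and $S = \sup_{n \in J_K} f_n(K)$.

We first show that $S \geq H^\gamma$. Lemma \ref{sumsetlemma}, applied to the product of $tH$ and $H^j$, gives $f_n(tH^{j+1}) \leq f_n(K)f_n(tH^j)$. Hence $f_n(tH^j) \leq S^jF(t)$ for all $n \in J_K$ and $j \geq 0$. For an arbitrary $n \geq 2$, choose $n' \in J_K \cap [n, n+p_K]$. By \eqref{normalization}, $f_n(N) \leq C^{p_K}f_{n'}(N)$ for all $N$, so that
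\begin{align*}
F(tH^j) \leq C^{p_K}F(t)S^j.
\end{align*}
Letting $j \to \infty$ gives $\gamma \leq \log S/\log H$, as claimed.

Now let $n \in J_K$, and let $x \in B_{n+1}$ witness this. The sets $mx + KB_n$ for $0 \leq m < K$ are pairwise disjoint, since an overlap would put one of $x, 2x, \ldots, (K-1)x$ in $(2K)B_n$. All of them lie in $(2K)B_{n+1}$, so $f_{n+1}(2K) \geq Kf_n(K)/C$. Taking the supremum over $n \in J_K$, we obtain
\begin{align*}
F(6tH) \geq \frac{3t}{C}H^{\gamma+1}.
\end{align*}
As $H$ was arbitrary, $\gamma \geq \gamma+1$, a contradiction.
\end{proof}

From now on $\Gamma = \BZ$, and we write $R_n = \max B_n$ for $n \geq 1$. The proposition implies that $B_n$ is roughly an interval.

\begin{lemma}\label{intervallemma}
There are integers $\Lambda \geq 2$ and $s \geq 1$ such that for all $n \geq 1$, we have $2R_n \leq R_{n+1} \leq \Lambda R_n$ and
\begin{align}
\ell(x) \leq n \implies |x| \leq R_{n+1}, \qquad |x| \leq R_n \implies \ell(x) \leq n+s. \label{lengthsize}
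\end{align}
In particular, $|A_n| \asymp R_n$.
\end{lemma}

\begin{proof}
The bound $2R_n \leq R_{n+1}$ and the first implication follow from \eqref{normalization}. Proposition \ref{nojumps} gives $R_{n+1} \leq 2KR_n$ for large $n$. Setting $R_0 = 1$, we may therefore choose $\Lambda = 2^j$ with $R_{n+1} \leq \Lambda R_n$ for all $n \geq 0$.

By \eqref{normalization} and induction on $n$, the sum of any subset of the terms $R_0, \ldots, R_n$ lies in $B_{n+1}$. If $|x| \leq R_n$, the greedy algorithm gives $|x| = \sum_{i=0}^n d_iR_i$ with $0 \leq d_i \leq \Lambda$. This is a sum of $\Lambda$ such subset sums, so $x \in \Lambda B_{n+1} \subseteq B_{n+1+j}$. Take $s = j+1$.
\end{proof}

We can now compare the signs of two integers of similar length. They agree exactly when a small positive multiple of one nearly cancels a small positive multiple of the other.

\begin{lemma}\label{signlemma}
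For each $h \geq 0$, the relation
\begin{align*}
S_h = \{(x,y): xy > 0 \text{ and } \ell(x) \leq \ell(y) \leq \ell(x) + h\}
\end{align*}
is regular.
\end{lemma}

\begin{proof}
Suppose that $n = \ell(x) \leq \ell(y) \leq n+h$. Discarding finitely many pairs, we may assume that $n \geq 2s+3$. By \eqref{lengthsize}, both $|x|$ and $|y|$ lie in $(R_{n-s-1}, R_{n+h+1}]$. Put $Q = \Lambda^{2s+h+3}$. It suffices to show that $xy > 0$ is equivalent to the regular condition
\begin{align}
\ell(ax - by) \leq n-s-2 \quad \text{for some integers } 1 \leq a, b \leq Q^2. \label{cancel}
\end{align}
If $xy < 0$, then $|ax-by| > R_{n-s-1}$ for all $a, b \geq 1$, so \eqref{cancel} fails. If $xy > 0$, Dirichlet's Approximation Theorem gives integers $a$ and $b$ with $1 \leq a \leq Q$ and
\begin{align*}
|ax - by| \leq |y|/Q \leq R_{n-2s-2}.
\end{align*}
This is less than $|x|$, so $b \geq 1$, and $x/y \leq Q/2$, so $b \leq Q^2$. Now \eqref{cancel} follows from \eqref{lengthsize}.
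\end{proof}

It remains to find a regular supply of integers whose signs are known.

\begin{proof}[Proof of Theorem \ref{mainresult1}]
By the pumping lemma, there are words $a, b, c$ with $h = |b| \geq 1$ such that $ab^kc$ is the name of an integer $u_k$ for every $k \geq 0$. At most one $u_k$ is zero. By Lemma \ref{signlemma}, the set of lengths $\ell(u_k)$ for which $(u_k, u_{k+1}) \in S_h$ is regular. Thus the sign changes of $(u_k)$ occur in an ultimately periodic pattern, and so the signs themselves are ultimately periodic. It follows that the set $U^+$ of positive $u_k$ and the set $U^-$ of negative $u_k$ are both regular.

For all but finitely many $x$, there is a $u \in U^+ \cup U^-$ with $\ell(x) \leq \ell(u) \leq \ell(x)+h$. Given such a $u$, a non-zero $x$ is positive if and only if either $u \in U^+$ and $(x,u) \in S_h$, or $u \in U^-$ and $(x,u) \notin S_h$. Hence the positive integers form a regular set. The order is definable from this set and addition.
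\end{proof}

\section{Classifying the Presentations}
\begin{thm}\label{mainresult2}
Every automatic presentation of $(\BZ,+)$ has a growth rate $\lambda > 1$, and some power of $\lambda$ is a Pisot number. Every Pisot number is the growth rate of some presentation. Two presentations whose growth rates are multiplicatively dependent have the same regular relations.
\end{thm}

In base $k$, with the least significant digit written first, the natural numbers with a given $n$-tail form an interval whose left endpoint is a multiple of $k^n$. This suggests the following substitute for the multiples of $k^n$.

\begin{defn}
For $n \geq 1$, the \textit{grid} $G_n$ is the set of $x \in \BZ$ such that no integer in $[x-R_n, x)$ has the same $n$-tail as $x$.
\end{defn}

By Theorem \ref{mainresult1}, the relations $x = R_n$ and $x \in G_n$ between $n$ and $x$ are regular. Blocking by $p$ replaces $G_n$ by $G_{pn}$.

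\begin{lemma}\label{gridlemma}
There is a constant $E$ such that for all $n \geq 1$:
\begin{enumerate}[label=(\alph*)]
\item every interval $[x, x+R_n]$ with $x \in \BZ$ contains at most $E$ points of $G_n$;
\item every interval $[x-ER_n, x]$ with $x \in \BZ$ contains a point of $G_n$;
\item the points of $G_n$ have at most $E$ distinct $n$-heads.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the set of integers with a given $n$-tail, and let $T^+$ be the set of sums $x+z$ with $x \in T$ and $0 \leq z \leq R_n$. The $n$-tail of such a sum is determined by the $n$-tail of $z$ and the state of the addition automaton after it reads the $n$-heads of $(x, z, x+z)$. Indeed, if $(x', z', x'+z')$ gives the same data, then the heads of the first triple followed by the tails of the second are accepted. The first two of these words name $x$ and $z$, so the third names $x+z$.

The $n$-tail of $z$ has length at most $s$. Hence the elements of $T^+$ have at most $E_0$ distinct $n$-tails, for a constant $E_0$. By Lemmas \ref{growthlemma} and \ref{intervallemma}, $|T^+| \leq E_1R_n$ for a constant $E_1$.

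The points of $G_n$ in $[x, x+R_n]$ have distinct $n$-tails, so there are at most $E_0$ of them, which gives (a). For (b), start at $x \in T$ and move down through the finite set $T$ in steps of size at most $R_n$ for as long as possible. We stop at a point $x' \in G_n$, and every integer in $[x', x]$ lies in $T^+$, so $x - x' \leq E_1R_n$.

For (c), note that the points of $T \cap G_n$ are more than $R_n$ apart, so there are at most $E_1$ of them. Suppose that $m$ distinct $n$-heads of points of $G_n$, read together with $1^n$, lead to the same state of the automaton for $x \in G_n$. Attaching the tail of one of these points to each head gives $m$ points of $G_n$ with a common $n$-tail. Thus $m \leq E_1$, and there are only finitely many states.
\end{proof}

We write $q_n(x)$ for the largest point of $G_n$ not exceeding $x$. This is a regular function of $n$ and $x$, and $0 \leq x - q_n(x) \leq ER_n$. Next we show that the grids are obtained from one another by pumping. All sequences below are indexed by $n \geq 3$, and $\sigma$ denotes the shift, $(\sigma\tau)(n) = \tau(n+1)$.

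\begin{lemma}\label{pumplemma}
There is a $p \geq 1$ such that, after blocking by any positive multiple of $p$, there is a set $\CP$ of integer sequences with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For each $\tau \in \CP$ there are letters $a, b$ (possibly blank) and a non-empty word $w$ such that $ab^{n-2}w$ is a padded name of $\tau(n)$ for every $n \geq 3$. Also, $0 \in \CP$ and $\sigma\CP \subseteq \CP$.
\item For $\tau_1, \ldots, \tau_6 \in \CP$, each of the statements
\begin{gather*}
\tau_1(n) \in G_n, \qquad \tau_1(n) < \tau_2(n), \\
\tau_1(n) + \tau_2(n) + \tau_3(n) = \tau_4(n) + \tau_5(n) + \tau_6(n)
\end{gather*}
holds either for all $n \geq 3$ or for none.
\item For $n \geq 3$, every point of $G_n$ is $\tau(n)$ for some $\tau \in \CP$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $n$-heads of the points of $G_n$, taken over all $n$, form a regular language with at most $E$ words of each length. A regular language with boundedly many words of each length is a finite union of sets $uv^*u'$ \cite{paun}. Let $p_0$ be a positive common multiple of the non-zero lengths $|v|$ which occur. Let $q$ bound the number of states in automata for the padded names and for the three relations in (b). Take $p$ to be any multiple of $p_0 \cdot q!$ exceeding every $|uu'|$, and block by $p$. Every positive multiple of $p$ meets the same requirements.

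Call a new letter \textit{stable} if it is the $(p/p_0)$th power of an old word of length $p_0$, blanks allowed. The $q!$th power of a map on at most $q$ states is idempotent. Thus in each of our automata, reading a tuple of stable letters once has the same effect as reading it any positive number of times.

Let $\CP$ consist of the sequences named by $ab^{n-2}w$, where $a$ is a letter, $b$ is a stable letter, $w$ is non-empty, and $abw$ is a padded name. By the previous paragraph, these words are padded names for every $n \geq 3$, and (b) holds. For the first statement in (b) we use that the letter $1^p$ on the track coding $n$ is stable. Taking $b$ to be blank gives $0 \in \CP$, and replacing $w$ by $bw$ shifts the sequence, so (a) holds.

Finally, the head of a point of the new $G_n$ is an old word $uv^ju'$ of length $pn$. Its blocks other than the first and last lie inside $v^j$, so they are equal and stable. This gives (c).
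\end{proof}

We call a presentation \textit{prepared} if it has been blocked as in Lemma \ref{pumplemma}. Given one, let
\begin{align*}
\CT = \{\tau \in \CP: \tau(3) \in G_3\}, \qquad \Omega = \CP + \CP - \CP.
\end{align*}
The set $\Omega$ contains $\CP$ and $\CP - \CP$. By (b), an element of $\Omega$ is determined by its value at any one index. In particular, $\tau \mapsto \tau(n)$ is a bijection from $\CT$ to $G_n$ for each $n \geq 3$, and
\begin{align}
\{\omega \in \Omega: |\omega(3)| \leq N\} \text{ is finite for every } N. \label{finiteness}
\end{align}

\begin{prop}\label{eigenprop}
A prepared presentation has a growth rate $\lambda \geq 2$, which is an algebraic integer. There is an additive map $\theta$ from the group generated by $\CP$ to $\BQ(\lambda)$ such that $\theta \circ \sigma = \lambda\theta$ and
\begin{align}
\tau(n) = \theta(\tau)\lambda^n + O(1) \label{asymptotic}
\end{align}
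uniformly in $\tau \in \CP$ and $n \geq 3$. For every embedding $\iota: \BQ(\lambda) \to \BC$ other than the identity, $\iota \circ \theta$ is bounded on $\CP$.
\end{prop}

\begin{proof}
For $x \in \BZ$, let $\Phi(x)$ be the element of $\CT$ whose value at $3$ is $q_3(x)$. By \eqref{finiteness}, the sequences
\begin{align*}
\Phi(x) + \Phi(y) - \Phi(x+y) \quad \text{and} \quad \tau - \Phi(\tau(3)), \qquad x, y \in \BZ, \ \tau \in \CP,
\end{align*}
form a finite set. Together with $\Phi(1)$, this set generates the same group $M$ as $\CP$ does. Hence the real span $V$ of $\CP$ has finite dimension, and we fix a norm on it. Integer sequences which are independent over $\BQ$ are independent over $\BR$, so a $\BZ$-basis of $M$ is a basis of $V$.

Since $\Phi$ is additive up to a bounded error, the limit of $2^{-j}\Phi(2^jx)$ as $j \to \infty$ exists, is additive in $x$, and differs from $\Phi(x)$ by a bounded amount. Writing this limit as $xv$ with $v \in V$, we have
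\begin{align}
\tau = \tau(3)v + O(1) \quad \text{uniformly in } \tau \in \CP. \label{line}
\end{align}
As $\tau(3)$ is unbounded, $v(3) = 1$. Applying \eqref{line} to $\tau$ and to $\sigma\tau$ gives $\tau(3)\sigma v = \tau(4)v + O(1)$. Dividing by $\tau(3)$ and letting it tend to infinity, we find that $\sigma v = \lambda v$ for some real $\lambda$. Since $\sigma M \subseteq M$, this eigenvalue is an algebraic integer.

For fixed $n$, \eqref{line} shows that $\tau(n) - \lambda^{n-3}\tau(3)$ is bounded on $\CT$. The map $\tau(3) \mapsto \tau(n)$ is an increasing bijection from $G_3$ to $G_n$. Therefore $\lambda > 0$, and the upper density of $G_n$ in $\BZ$ is $\lambda^{3-n}$ times that of $G_3$. By Lemma \ref{gridlemma}, this density is $\asymp 1/R_n$. Hence $\lambda^n \asymp R_n \asymp |A_n|$, and $\lambda \geq 2$ because $R_{n+1} \geq 2R_n$.

The image of $\CP$ in $V/\BR v$ is bounded, spans this space, and is mapped into itself by $\sigma$. So all eigenvalues of $\sigma$ on $V/\BR v$ have modulus at most $1$, and $\lambda$ is a simple root of the characteristic polynomial of $\sigma$ on $V$. In a basis of $M$, its left and right eigenvectors can be chosen over $\BQ(\lambda)$, and $v$ is such a choice since $v(3) = 1$. Thus there is a linear form $\theta$ on $V$ with $\theta \circ \sigma = \lambda\theta$, $\theta(v) = \lambda^{-3}$, and $\theta(M) \subseteq \BQ(\lambda)$. By \eqref{line}, $\sigma^{n-3}\tau = \tau(n)v + O(1)$ uniformly in $\tau$ and $n$, and applying $\theta$ gives \eqref{asymptotic}.

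Finally, $\iota \circ \theta$ extends from $M$ to an $\BR$-linear map $\theta_\iota: V \to \BC$ with $\theta_\iota \circ \sigma = \iota(\lambda)\theta_\iota$. As $\iota(\lambda) \neq \lambda$, we have $\theta_\iota(v) = 0$, and so $\theta_\iota$ is bounded on $\CP$ by \eqref{line}.
\end{proof}

This allows an automaton to convert names into approximate expansions in base $\lambda$. For a word whose letters are numbers, we write $[d_0d_1\cdots d_N]_\lambda = \sum_{n=0}^N d_n\lambda^n$.

\begin{prop}\label{digitprop}
The growth rate $\lambda$ of a prepared presentation is a Pisot number. Moreover, there are a finite set $D \subset \BQ(\lambda)$ and a function $W: \BZ \to D^*$ with regular graph such that $[W(x)]_\lambda = x + O(1)$.
\end{prop}

\begin{proof}
Given $x$, let $N = \max\{\ell(x), 3\}$. For $3 \leq n \leq N$, let $\tau_n \in \CT$ satisfy $\tau_n(n) = q_n(x)$. Define elements of $\Omega$ by $\delta_n = \tau_n - \sigma\tau_{n+1}$ for $n < N$, and $\delta_N = \tau_N$. Then
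\begin{align}
\delta_n(n) = q_n(x) - q_{n+1}(x) \quad \text{for } n < N, \qquad \delta_N(N) = q_N(x). \label{digits}
\end{align}
In both cases $\delta_n(n) = O(\lambda^n)$. By \eqref{asymptotic}, $\theta(\delta_n) = O(1)$, and hence $\delta_n(3) = O(1)$. By \eqref{finiteness}, the $\delta_n$ lie in a finite set $\Delta \subset \Omega$ which does not depend on $x$.

For each $\delta \in \Delta$, the function $n \mapsto \delta(n)$ is regular by Lemma \ref{pumplemma}(a), and $\delta_n = \delta$ if and only if $\delta(n)$ is the value given in \eqref{digits}. So $\delta_n = \delta$ is a regular condition on $n$ and $x$. It follows that $W(x) = 000\,\theta(\delta_3)\cdots\theta(\delta_N)$ defines a function with regular graph. By telescoping,
\begin{align*}
[W(x)]_\lambda = \theta(\tau_3)\lambda^3 = q_3(x) + O(1) = x + O(1).
\end{align*}

Now let $\iota$ be an embedding of $\BQ(\lambda)$ other than the identity. The first equality above and Proposition \ref{eigenprop} show that $\iota([W(x)]_\lambda)$ is bounded. Each value $[W(x)]_\lambda$ comes from boundedly many $x$, so the regular language $W(\BZ)$ has exponential growth. Some state on an accepting path of its automaton therefore carries two loops whose labels $y, y'$ do not commute. With $y_0 = yy'$ and $y_1 = y'y$, there are words $u, u'$ such that $W(\BZ)$ contains
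\begin{align*}
uy_{\epsilon_1}\cdots y_{\epsilon_m}u' \quad \text{for all } m \geq 0 \text{ and } \epsilon_1, \ldots, \epsilon_m \in \{0,1\}.
\end{align*}
Put $\eta = [y_1]_\lambda - [y_0]_\lambda$. The value of this word is a number depending only on $m$, plus
\begin{align*}
\eta\sum_{j=1}^m \epsilon_j\lambda^{|u| + (j-1)|y_0|}.
\end{align*}
We have $\eta \neq 0$, since otherwise $2^m$ distinct words of $W(\BZ)$ would share a value. Choose the $\epsilon_j$ independently and uniformly. If $|\iota(\lambda)| \geq 1$, then the image of the value under $\iota$ has variance at least $m|\iota(\eta)|^2/4$, which contradicts boundedness. Hence $\lambda$ is a Pisot number.
\end{proof}

The last ingredient is the well-known carry automaton for a Pisot base (see Frougny \cite{frougny}), whose construction we recall.

\begin{lemma}\label{carrylemma}
Let $\lambda$ be a Pisot number, $D \subset \BQ(\lambda)$ a finite set, and $c > 0$. Then $[w]_\lambda$ takes finitely many values in $[-c,c]$ as $w$ ranges over $D^*$, and for each of these values, the words which attain it form a regular language.
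\end{lemma}

\begin{proof}
For $w = d_0\cdots d_N$, put $z_n = [d_n\cdots d_N]_\lambda$, so that $z_n = d_n + \lambda z_{n+1}$. The $z_n$ are algebraic integers of $\BQ(\lambda)$ divided by a fixed denominator. Their images under the non-identity embeddings are bounded by geometric series. If $|z_0| \leq c$, then $|z_n| \leq c + \max_{d \in D}|d|/(\lambda-1)$ as well, so all the $z_n$ lie in a fixed finite set. An automaton reading from right to left can keep track of $z_n$, rejecting if it leaves this set. Regular languages are closed under reversal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainresult2}]
Every presentation can be blocked to a prepared one, so the first assertion follows from Propositions \ref{eigenprop} and \ref{digitprop}.

For the second, we use a variant of the classical Pisot numeration systems \cite{frougny, bruyerehansel}. Let $\lambda$ be a Pisot number, and put $U_0 = 1$ and $U_n = \mathrm{Tr}(\lambda^n) \in \BZ$ for $n \geq 1$, so that $\sum_n |U_n - \lambda^n|$ converges. Fix a large integer $k$, and let a word $w = d_0\cdots d_N$ over $\{-k, \ldots, k\}$ represent $\sum_n d_nU_n$. By the greedy algorithm, every integer is represented, and the number of integers with a representation of length at most $n$ is $\asymp \lambda^n$. Over any finite set of integer digits, $\sum_n d_nU_n$ differs boundedly from $[w]_\lambda$ and is determined by $[w]_\lambda$ and $d_0$. By Lemma \ref{carrylemma}, the words for which it vanishes form a regular language. Applying this to digitwise sums and differences shows that equality and addition of represented integers are regular. Naming each integer by its first representation in length-lexicographic order gives an automatic presentation with growth rate $\lambda$.

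Finally, suppose that two presentations have multiplicatively dependent growth rates. Since Lemma \ref{pumplemma} allows any positive multiple of $p$, we may block them so that both are prepared and have the same growth rate $\lambda$. Let $W$ and $W'$ be the functions given by Proposition \ref{digitprop}, with errors at most $c$, and fix an integer $m > 4c$. Then
\begin{align*}
x = x' \iff \big|[W(x)]_\lambda - [W'(x')]_\lambda\big| \leq 2c \ \text{ and } \ x \equiv x' \pmod m.
\end{align*}
Regard the right side as a relation between the name of $x$ in the first presentation and the name of $x'$ in the second. The inequality is regular by Lemma \ref{carrylemma}, and the congruence is regular because each residue class is regular in each presentation. Thus the translation between the two sets of names is regular, and it carries regular relations to regular relations in both directions.
\end{proof}

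\section{Adapting the Argument of Krebs and Burnett}
\begin{thm}\label{mainresult3}
Suppose that two automatic presentations of $(\BZ,+)$ have multiplicatively independent growth rates. Then a relation $X \subseteq \BZ^k$ is regular in both if and only if it is Presburger definable.
\end{thm}

\begin{proof}[Proof of Theorem \ref{mainresult3}, backward direction]
By Theorem \ref{mainresult1}, addition and order are regular in each presentation, and therefore so is every relation definable from them.
\end{proof}

For the forward direction, one could now pass to Pisot numeration systems and quote B\`es \cite{bes}. The sequences in $\CT$ allow a short direct proof by the exchange argument of \cite{krebs, burnett}. Our two grids are not scaled copies of a single lattice, so we pair each point of one grid with a nearby point of the other, and the period arises as a difference of two offsets. We begin with the analogue of two prefixes leading to the same state.

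\begin{lemma}\label{colourlemma}
Let $X \subseteq \BZ$ be regular in a prepared presentation with growth rate $\lambda$, and let $h > 0$. Then $\CT$ has a colouring with finitely many colours such that whenever $\tau_1$ and $\tau_2$ have the same colour, $n \geq 3$, and $|z| \leq h\lambda^n$,
\begin{align*}
\tau_1(n) + z \in X \iff \tau_2(n) + z \in X.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{lengthsize}, there is an integer $e \geq 0$ such that $|z| \leq h\lambda^n$ implies $\ell(z) \leq n+e$. Let $\tau(n)$ be named by $ab^{n-2}w$, and after padding write $w = w'w''$ with $|w'| = e+1$. Fix an automaton for the relation $x+z \in X$. Colour $\tau$ by $a$, $b$, $w'$, and the set of states from which this automaton accepts $w''$ paired with blanks. The colour determines the first $n+e$ letters of the padded name of $\tau(n)$, after which the name of $z$ has ended. Hence the colour, $n$, and $z$ determine whether $(\tau(n), z)$ is accepted.
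\end{proof}

We say that $X$ has period $p \geq 1$ on an interval $I$ of integers if $x \in X \iff x+p \in X$ whenever $x, x+p \in I$. The following lemma is from \cite{krebs}.

\begin{lemma}\label{gluelemma}
If $X$ has period $p$ on $I$ and period $p'$ on $J$, and $|I \cap J| \geq p + p'$, then $X$ has period $p$ on $I \cup J$.
\end{lemma}

\begin{proof}
If $x, x+p \in I \cup J$, then both lie in $I$ or both lie in $J$. In the second case, choose $y \equiv x \pmod{p'}$ with $y, y+p \in I \cap J$. Then membership in $X$ is the same for $x$, $y$, $y+p$, and $x+p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainresult3}, forward direction]
We may assume that both presentations are prepared. Let $\lambda, \CT, \theta$ belong to the first and $\mu, \CT', \theta'$ to the second. We first treat a set $X \subseteq \BZ$.

By \eqref{asymptotic} with $n = 3$ and Lemma \ref{gridlemma}, $\theta$ is finite-to-one on $\CT$, and there is a $g \geq 1$ such that every real number lies within $g$ of both $\theta(\CT)$ and $\theta'(\CT')$. Colour $\CT$ and $\CT'$ by Lemma \ref{colourlemma} with $h = 10g$. Fix a real number $\rho \in (1,2)$ outside the field $\BQ(\lambda, \mu)$.

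Consider an infinite colour class of $\CT$. To each $\tau$ in it, attach some $\tau' \in \CT'$ such that the offset $\rho\theta(\tau) - \theta'(\tau')$ lies in $[-g,g]$. By pigeonhole, the class contains $\tau_1, \tau_2$ with $\theta(\tau_1) \neq \theta(\tau_2)$ such that $\tau_1'$ and $\tau_2'$ have the same colour and the offsets $\kappa_1, \kappa_2$ differ by less than $1$. The offsets are distinct, since $\rho \notin \BQ(\lambda,\mu)$. We label them so that $0 < \kappa_1 - \kappa_2 < 1$, and fix such a choice for each infinite class.

As $\log\lambda/\log\mu$ is irrational, we may let $m, n \to \infty$ in such a way that $\lambda^m/\mu^n \to \rho$. By \eqref{asymptotic}, the integers
\begin{align*}
e_i = \tau_i(m) - \tau_i'(n), \qquad i = 1, 2,
\end{align*}
satisfy $e_i/\mu^n \to \kappa_i$. Fix $m$ and $n$ so large that $\mu^n < \lambda^m < 2\mu^n$, that the error in \eqref{asymptotic} for the first presentation is at most $\lambda^m$, and that for each infinite class,
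\begin{align*}
|e_1| \leq 2g\mu^n \quad \text{and} \quad 0 < p := e_1 - e_2 < \mu^n.
\end{align*}
If $\tau$ belongs to this class and $|z| \leq 4g\lambda^m$, then $|z + e_1| \leq 10g\mu^n$ and $|z+p| \leq 10g\lambda^m$. Applying Lemma \ref{colourlemma} three times, we obtain
\begin{align*}
\tau(m) + z \in X &\iff \tau_1(m) + z = \tau_1'(n) + (z + e_1) \in X \\
&\iff \tau_2'(n) + (z + e_1) = \tau_2(m) + (z + p) \in X \\
&\iff \tau(m) + z + p \in X.
\end{align*}
Thus $X$ has a period less than $\lambda^m$ on the integers within $4g\lambda^m$ of $\tau(m)$.

Only finitely many $\tau \in \CT$ lie in finite colour classes. So for every sufficiently large integer $j$, there is a $\tau$ in an infinite class with $|\theta(\tau) - j| \leq g$, and hence with $|\tau(m) - j\lambda^m| \leq 2g\lambda^m$. It follows that $X$ has a period less than $\lambda^m$ on
\begin{align*}
I_j = \BZ \cap [(j-2)\lambda^m, (j+2)\lambda^m].
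\end{align*}
Since $|I_j \cap I_{j+1}| \geq 2\lambda^m$, repeated use of Lemma \ref{gluelemma} shows that $X \cap \BN$ is ultimately periodic.

Now let $X \subseteq \BZ^k$ be regular in both presentations. By Theorem \ref{mainresult1}, we may intersect $X$ with each orthant and reflect, so it suffices to treat $X \subseteq \BN^k$. Michaux and Villemaire \cite{mv} proved that such an $X$ is definable in $(\BN,+)$ provided that every subset of $\BN$ definable in $(\BN,+,X)$ is ultimately periodic. Since $\BN$ is regular in both presentations, so is every such subset, and the case just proved applies.
\end{proof}

\section{Examples and Applications}
Following \cite{krs}, a relation is called \textit{intrinsically regular} if it is regular in every automatic presentation of the structure. Our results identify these relations for the integers.

\begin{cor}
The intrinsically regular relations of $(\BZ,+)$ are exactly those definable in $(\BZ,+,<)$.
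\end{cor}

\begin{proof}
Definable relations are intrinsically regular by Theorem \ref{mainresult1}. For the converse, apply Theorem \ref{mainresult3} to bases $2$ and $3$.
\end{proof}

Following B\'ar\'any \cite{barany}, two presentations are called \textit{equivalent} if they have the same regular relations.

\begin{cor}
The equivalence classes of automatic presentations of $(\BZ,+)$ correspond bijectively to the Pisot numbers up to multiplicative dependence. Two inequivalent presentations have only the Presburger definable relations in common.
\end{cor}

\begin{proof}
In any presentation, the set $\{R_n: n \geq 1\}$ is regular, and it is not Presburger definable since $R_{n+1} \geq 2R_n$. By Theorem \ref{mainresult3}, presentations with multiplicatively independent growth rates are therefore inequivalent. The rest follows from Theorems \ref{mainresult2} and \ref{mainresult3}.
\end{proof}

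It also follows that no unusual coding of the integers can make a new expansion of $(\BZ,+)$ automatic.

\begin{cor}
A structure $(\BZ, +, X_1, \ldots, X_r)$ has an automatic presentation if and only if, for some Pisot number $\lambda$, all the $X_i$ are regular in the presentation built from $\lambda$ in the proof of Theorem \ref{mainresult2}.
\end{cor}

\begin{proof}
An automatic presentation of this structure is one of $(\BZ,+)$ in which the $X_i$ are regular. By Theorem \ref{mainresult2}, it is equivalent to the presentation built from a power of its growth rate which is a Pisot number.
\end{proof}

Some regular languages cannot serve as names for the integers at all.

\begin{ex}
Let $L$ consist of the words over $\{0,1,2,3\}$ with no two adjacent non-zero letters. The number $a_n$ of such words of length $n$ satisfies $a_n = a_{n-1} + 3a_{n-2}$, so $a_n \asymp \lambda^n$ with $\lambda = (1+\sqrt{13})/2$. The conjugate of $\lambda$ has modulus strictly between $1$ and $\lambda$, so no power of $\lambda$ is a Pisot number. Hence no bijection from $L$ to $\BZ$ makes addition regular. The same holds for $\{0,1\}^*2\{0,1\}^*$, which has $n2^{n-1}$ words of length $n$ and so has no growth rate in our sense.
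\end{ex}

The next example shows that Theorem \ref{mainresult1} does not extend to rank two.

\begin{ex}
The bases $-1+i$ and $-2+i$ give automatic presentations of $\BZ[i] \cong \BZ^2$. By the conjecture of Hansel and Safer, proved in \cite{bfy} and again in \cite{burnett}, a set which is regular in both agrees outside a finite set with a union of cosets of a subgroup of finite index. The positive elements of a translation-invariant total order cannot have this form, since for non-zero $x$ in the subgroup, exactly one of $x$ and $-x$ is positive. So no such order on $\BZ^2$ is intrinsically regular.
\end{ex}

\begin{rem}
Proposition \ref{nojumps} also recovers Tsankov's theorem \cite{tsankov} without Freiman's Theorem. In an automatic presentation of $(\BQ,+)$, there would be infinitely many $n$ such that some prime greater than $K$ divides the denominator of an element $x \in B_{n+1}$ but no denominator in $B_n$. None of $x, 2x, \ldots, Kx$ could then lie in $(2K)B_n$.
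\end{rem}

\begin{thebibliography}{99}

\bibitem{barany} V. B\'ar\'any, \textit{Invariants of automatic presentations and semi-synchronous transductions}, STACS 2006, Lecture Notes in Comput. Sci. 3884, 289--300.

\bibitem{bes} A. B\`es, \textit{An extension of the Cobham--Sem\"enov theorem}, J. Symbolic Logic 65 (2000), 201--211.

\bibitem{braun} G. Braun and L. Str\"ungmann, \textit{Breaking up finite automata presentable torsion-free abelian groups}, Internat. J. Algebra Comput. 21 (2011), 1463--1472.

\bibitem{bruyerehansel} V. Bruy\`ere and G. Hansel, \textit{Bertrand numeration systems and recognizability}, Theoret. Comput. Sci. 181 (1997), 17--43.

\bibitem{burnett} L. Burnett, \textit{Generalizing Cobham's Theorem to $F$-automata}, arXiv:2611.36743 (2026).

\bibitem{bfy} \'A. Bustos-Gajardo, R. Fokkink, and R. Yassawi, \textit{Cobham's theorem for the Gaussian integers}, arXiv:2510.01440 (2025).

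\bibitem{chierasafer} F. Chiera and T. Safer, \textit{Cobham theorem for expansive bases in orders of number fields}, arXiv:2611.27882 (2026).

\bibitem{cobham} A. Cobham, \textit{On the base-dependence of sets of numbers recognizable by finite automata}, Math. Systems Theory 3 (1969), 186--192.

\bibitem{durand} F. Durand, \textit{Cobham's theorem for substitutions}, J. Eur. Math. Soc. 13 (2011), 1799--1814.

\bibitem{frougny} C. Frougny, \textit{Representations of numbers and finite automata}, Math. Systems Theory 25 (1992), 37--60.

\bibitem{jkstz} S. Jain, B. Khoussainov, F. Stephan, D. Teng, and S. Zou, \textit{Semiautomatic structures}, Theory Comput. Syst. 61 (2017), 1254--1287.

\bibitem{kn} B. Khoussainov and A. Nerode, \textit{Automatic presentations of structures}, Logic and Computational Complexity, Lecture Notes in Comput. Sci. 960 (1995), 367--392.

\bibitem{knrs} B. Khoussainov, A. Nies, S. Rubin, and F. Stephan, \textit{Automatic structures: richness and limitations}, Log. Methods Comput. Sci. 3 (2007), no. 2.

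\bibitem{krs} B. Khoussainov, S. Rubin, and F. Stephan, \textit{Definability and regularity in automatic structures}, STACS 2004, Lecture Notes in Comput. Sci. 2996, 440--451.

\bibitem{krebs} T. J. P. Krebs, \textit{A more reasonable proof of Cobham's theorem}, Internat. J. Found. Comput. Sci. 32 (2021), 203--207; arXiv:1801.06704.

\bibitem{meyer} Y. Meyer, \textit{Algebraic Numbers and Harmonic Analysis}, North-Holland, 1972.

\bibitem{mv} C. Michaux and R. Villemaire, \textit{Presburger arithmetic and recognizability of sets of natural numbers by automata: new proofs of Cobham's and Semenov's theorems}, Ann. Pure Appl. Logic 77 (1996), 251--277.

\bibitem{niessemukhin} A. Nies and P. Semukhin, \textit{Finite automata presentable abelian groups}, Ann. Pure Appl. Logic 161 (2009), 458--467.

\bibitem{paun} G. P\u{a}un and A. Salomaa, \textit{Thin and slender languages}, Discrete Appl. Math. 61 (1995), 257--270.

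\bibitem{semenov} A. L. Semenov, \textit{Presburgerness of predicates regular in two number systems}, Siberian Math. J. 18 (1977), 289--300.

\bibitem{stephan} F. Stephan, \textit{Automatic structures -- recent results and open questions}, J. Phys. Conf. Ser. 622 (2015), 012013.

\bibitem{tsankov} T. Tsankov, \textit{The additive group of the rationals does not have an automatic presentation}, J. Symbolic Logic 76 (2011), 1341--1351.

\end{thebibliography}

\end{document}
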